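\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{enumitem}
\setlist{itemsep=3pt,topsep=5pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\mm}{\mathsf m}
\newcommand{\KK}{\mathsf K}
\newcommand{\tl}{\tilde\ell}
\newcommand{\Law}{\operatorname{Law}}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\allowdisplaybreaks[2]
\title{Pathwise non-uniqueness and absence of strong solutions\\
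for the SLE-reversible Weil--Petersson response diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Weil--Petersson response equation of the $\mathrm{SLE}_\kappa$ welding
probability is known to be weakly well posed among solutions with
stationary marginals. We prove that its solution is not strong for
$\kappa_0<\kappa\leq4$, where $\kappa_0=1.6015\ldots$. At every positive
time, the conditional law of the state given the initial welding and the
whole noise has no atoms. Hence pathwise uniqueness fails, and the Fej\'er
and Poisson regularizations, which converge in law, have no subsequence
converging in probability. For every $0<\kappa\leq4$, the equation of the
interior conformal map has no strong solution from a dense set of initial
data. The proof follows a boundary point at which the conformal map has
H\"older exponent below $1/8$, and iterates an occupation estimate for the
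difference of two drifts at that point. The stationary problem for
$\kappa\leq\kappa_0$ is left open.
\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

Cai \cite{Response,Diffusion} constructed a diffusion on circle
homeomorphisms that is reversible for the SLE welding probability. It
solves a flow equation with Malliavin's $H^{3/2}$ noise and a drift
computed from the current welding. In \cite{Cai} this equation is shown to
determine the joint law of state and noise, and that law is obtained as a
limit of strong solutions of regularized equations. When the drift is
absent or prescribed in advance, the flow is itself a strong solution
\cite{Malliavin,Fang,Diffusion}. These results leave open whether the
self-consistent equation is pathwise unique.

We show that it is not, for a range of parameters that includes
$\kappa=2,\,8/3,\,3$ and $4$. In this range, uniqueness in law and
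convergence in law cannot be replaced by their pathwise versions.

\subsection{The response equation and the interior map}\label{sec:equation}

We use the normalization of \cite{Cai}. Let $0<\kappa\leq4$ and
\[
 a_\kappa=\frac1{12}+\frac12\Big(\frac{\sqrt\kappa}2+\frac2{\sqrt\kappa}\Big)^2,
 \qquad d_n=n^3-n .
\]
All sums over $n$ start at $n=2$. Let $\cS$ be the compact class of
univalent functions $f(z)=z+\sum_{m\geq1}a_mz^{m+1}$ on the unit disk $\D$.
With $\operatorname{S}f$ the Schwarzian derivative, put
\begin{equation}\label{eq:QB}
\begin{aligned}
 Q_f(z)&=a_\kappa\operatorname{S}f(z)+\frac{f'(z)^2}{f(z)^2}
     -\frac1{z^2}-\frac{2a_1}z=\sum_nt_n(f)z^{n-2},\\
 B_f(\theta)&=\Ima\int_0^1(1-x)^2e^{2i\theta}Q_f(e^{i\theta}x)\,dx .
\end{aligned}
\end{equation}
Thus $B_f(\theta)$ is the Abel sum of $2\Ima\sum_nt_ne^{in\theta}/d_n$.
For a family $W=(W^{n,c},W^{n,s})_{n\geq2}$ of independent standard
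Brownian motions of a filtration $(\cF_t)$, set
$Z_n=(W^{n,s}+iW^{n,c})/\sqrt{d_n}$. Boundary points move according to
\begin{equation}\label{eq:point}
 d\theta_t=2\Ima\sum_ne^{in\theta_t}\,dZ_n(t)+B_{f_t}(\theta_t)\,dt .
\end{equation}

Let $\nu$ be the rotationally marked $\mathrm{SLE}_\kappa$ welding
probability on $\operatorname{Homeo}_+(S^1)$, and let $d$ be the metric of
uniform convergence of maps and inverses. For $\nu$-almost every $h$, let
$f_h\in\cS$ be the interior map of the welding $h$. An \emph{admissible
solution} is a pair $(X,W)$ with the following properties: $X$ is
continuous and adapted; $\Law(X_t)=\nu$ for all $t$; and for each
$u\in2\pi\mathbb Q$ the angle of $X_t^{-1}\circ X_0(e^{iu})$ solves
\eqref{eq:point} with $f_t=f_{X_t}$.

The interior map satisfies a closed equation. Define derivations on
polynomials in $a_1,a_2,\ldots$ by $\ell_0f=zf'-f$, $\ell_nf=z^{n+1}f'$ and
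\begin{equation}\label{eq:contour}
 \ell_{-n}f(z)=\frac1{2\pi i}\oint_{|u|=r}
   \frac{f(z)^2f'(u)^2\,u^{1-n}}{f(u)^2(f(u)-f(z))}\,du,\qquad |z|<r<1 .
\end{equation}
They obey $[\ell_p,\ell_q]=(p-q)\ell_{p+q}$. For holomorphic $K,Q$ write
\[
 \langle K,Q\rangle=\frac1{2\pi}\int_\D K\overline Q\,(1-|u|^2)^2\,dA(u),
 \qquad \|K\|^2=\langle K,K\rangle ,
\]
so that $\|\sum_nk_nu^{n-2}\|^2=\sum_n|k_n|^2/d_n$. A continuous adapted
$\cS$-valued process solves the \emph{coefficient equation} if, for every
polynomial $P$,
\begin{equation}\label{eq:coef}
\begin{aligned}
 dP(f_t)&=\sum_n\big(\ell_{-n}P\,d\overline Z_n-\ell_nP\,dZ_n\big)+LP\,dt,\\
 LP&=-\sum_n\frac{(\ell_n\ell_{-n}+\ell_{-n}\ell_n+t_n\ell_n)P}{d_n}
      +\Big\langle\sum_n(\ell_{-n}P)u^{n-2},Q_f\Big\rangle .
\end{aligned}
\end{equation}
The first function in the pairing is integrable on $\D$, and the drift and
the quadratic variation rate are bounded on $\cS$
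\cite[Appendix~A.1]{Cai}. A solution is \emph{strong} if it is adapted to
the completed filtration of its initial state and $W$.

We use three results of \cite{Cai}.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} Admissible solutions exist and have a common law
$\mathbb Q_\nu$. The process $X$ is Markov in the given filtration, and
$W$ is almost surely a functional of $X$ (Theorem~1.1 and Section~6.6).
\item\label{C2} The Fej\'er and Poisson regularizations started from $\nu$
have strong solutions $X^\gamma$, and $\Law(X^\gamma,W)$ tends weakly to
$\mathbb Q_\nu$ as the regularization is removed (Theorem~1.2).
\item\label{C3} Along an admissible solution, $f_{X_t}$ has a continuous
modification solving \eqref{eq:coef} (Lemmas~2.3 and~5.1, and
Appendix~A.1).
\end{enumerate}

\subsection{Main results}

Let
\[
 \kappa_0=\frac{284-16\sqrt{165}}{49}=1.6015\ldots
\]
be the smaller root of $49(4+\kappa)^2=960\kappa$.

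\begin{theorem}\label{thm:main}
Let $\kappa_0<\kappa\leq4$ and let $(X,W)$ be an admissible solution. For
every $t>0$, the conditional law of $X_t$ given $X_0$ and the whole path
$W$ almost surely has no atoms. Consequently:
\begin{enumerate}[label=\textup{(\roman*)}]
\item No admissible solution is strong.
\item There are admissible solutions $(X,W)$ and $(X',W)$ on one filtered
space with $X_0=X_0'$ and $\PP(X_t=X_t')=0$ for every $t>0$.
\item Let $X^k$ be Fej\'er or Poisson approximations with the same input
$(X_0,W)$, the regularization being removed as $k\to\infty$. For every
$t>0$,
\[
 \lim_{\rho\downarrow0}\ \limsup_{k\to\infty}\ \limsup_{l\to\infty}\
      \PP\big(d(X^k_t,X^l_t)\leq\rho\big)=0 .
\]
In particular, no subsequence of $(X^k_t)$ converges in probability.
\end{enumerate}
\end{theorem}

The obstruction is geometric. Put $r_f(z)=(1-|z|)|f'(z)|$. We say that $f$
has a \emph{spike of order $\alpha$} at $\zeta\in S^1$ if
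\[
 r_f((1-s)\zeta)=s^{\alpha+o(1)}\qquad(s\downarrow0).
\]
A polygonal corner of interior angle $\alpha\pi$ is an example. For an
automorphism $g$ of $\D$, let $f^g=(f\circ g-f(g(0)))/(f\circ g)'(0)$ be
the Koebe transform, which changes the base point of the domain.

\begin{theorem}\label{thm:corner}
Let $0<\kappa\leq4$, and let $f\in\cS$ have a spike of order
$\alpha\in(0,1/8)$. For Haar-almost every $g$, the coefficient equation
started from $f^g$ has no strong solution on any interval $[0,T]$, $T>0$.
In particular, the initial data admitting no strong solution are dense in
$\cS$.
\end{theorem}

We do not decide pathwise uniqueness of admissible solutions for
$\kappa\leq\kappa_0$. The number $\kappa_0$ is the parameter at which the
optimal H\"older exponent for SLE, computed by Gwynne, Miller and Sun
\cite{GMS}, equals $1/8$. We do not claim that $1/8$ is sharp.
Theorem~\ref{thm:corner} makes no assertion about weak existence.

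Informally, if two solutions place a spike at angles differing by $u$,
their drifts receive noises differing by about $|u|^{2\alpha}$. The model
is $du=y\,dt$, $dy=|u|^{2\alpha}d\beta$, for which Gomez, Lee, Mueller,
Neuman and Salins \cite{GLMNS} proved non-uniqueness from the origin. Their
result is not used in the proof. Detecting a spread-out conditional law
through the two-point motion follows Le Jan and Raimond \cite{LR}, and
testing measurability by perturbing the noise goes back to Tsirelson
\cite{Tsirelson}. The passage from Malliavin's flow to univalent functions
was developed by Airault, Malliavin and Thalmaier \cite{AMT}. Recent
finite-dimensional examples of weak uniqueness without pathwise uniqueness
are given in \cite{HR,LZ}.

Section~\ref{sec:frame} writes the equation in the frame of a moving
boundary point, where local observables have logarithmic characteristics.
Section~\ref{sec:spikes} shows that spikes persist and are visible in the
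noise of the drift. Section~\ref{sec:occupation} proves that two drifts
rarely agree at a spike. Section~\ref{sec:conditional} transfers this to
conditional laws and proves both theorems.

\section{The frame of a moving boundary point}\label{sec:frame}

Constants $C,c$ depend only on $\kappa$ unless a subscript says otherwise.
The classical distortion theorems \cite{Pommerenke} give, for $F\in\cS$,
\begin{equation}\label{eq:koebe}
 (1-|z|)\Big|\frac{F''(z)}{F'(z)}\Big|\leq6,\qquad
 |F(z)|+|Q_F(z)|+\frac1{r_F(z)}\leq\frac C{(1-|z|)^2}.
\end{equation}
Moreover, $r_F$ changes by a bounded factor over a bounded hyperbolic
distance, and
\begin{equation}\label{eq:separation}
 |F(u)-F(z)|\geq c\max\{r_F(u),r_F(z)\}
\end{equation}
when the hyperbolic distance from $u$ to $z$ is bounded below.

\subsection{Framed solutions}

Let $(f,W)$ solve \eqref{eq:coef}, and let $y$ be a progressive real
process with $|y|\leq2\sup_{f,\theta}|B_f(\theta)|+1$. Suppose that $\theta$
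solves \eqref{eq:point} with the additional drift $y_t\,dt$. Set
\[
 F_t(z)=e^{-i\theta_t}f_t(e^{i\theta_t}z),\qquad dV_n=e^{in\theta_t}dZ_n .
\]
We call $F$ a \emph{framed solution with noise $V$ and slip $y$}. Define
\[
 \tl_{\pm n}=\ell_{\pm n}-\ell_0,\qquad
 K_P^\pm(u)=\sum_n(\tl_{\pm n}P)u^{n-2},\qquad
 Q^*_F(u)=\overline{Q_F(\bar u)} .
\]
Then, with all coefficients evaluated at $F_t$,
\begin{equation}\label{eq:framed}
\begin{aligned}
 dP(F_t)&=\sum_n\big(\tl_{-n}P\,d\overline V_n-\tl_nP\,dV_n\big)
          +\big(\widetilde LP+iy_t\ell_0P\big)dt,\\
 \widetilde LP&=\sum_n\frac2{d_n}(n-\tl_{-n})\tl_nP
     +\langle K_P^-,Q_F\rangle-\langle K_P^+,Q_F^*\rangle .
\end{aligned}
\end{equation}
To verify this, take $P$ with $\ell_0P=mP$, so that
$P(F_t)=e^{im\theta_t}P(f_t)$. We have
$d\langle V_n,\overline V_n\rangle=2dt/d_n$ and
\[
 i\,d\theta_t=\sum_n(dV_n-d\overline V_n)
  +\Big(\big\langle(1-u)^{-1},Q_F^*-Q_F\big\rangle+iy_t\Big)dt .
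\]
The product rule gives the first-order terms of \eqref{eq:framed}. Its
second-order terms are
\[
 \sum_nd_n^{-1}\big[-\ell_n\ell_{-n}-\ell_{-n}\ell_n
       +2(\ell_n+\ell_{-n})\ell_0-2\ell_0^2\big]P .
\]
The relations $[\ell_n,\ell_{-n}]=2n\ell_0$ and $[\ell_n,\ell_0]=n\ell_n$
turn the bracket into $2(n-\tl_{-n})\tl_n$.

\subsection{Logarithmic bounds for local observables}

For $\Lambda\geq1$, the symbol $\cO(\Lambda)$ denotes a differential
$b\,dt+dM$, where $M$ is a continuous complex martingale, $|b|\leq C\Lambda$
and $d\langle M,\overline M\rangle\leq C\Lambda\,dt$. If
$dY_x=\cO(\Lambda_x)$ and $\mu$ has total variation at most $C$, then
stochastic Fubini and Cauchy--Schwarz give
$d\int Y_x\,d\mu=\cO(1+\int\Lambda_x\,d|\mu|)$. In particular such bounds
pass through Cauchy's formula.

For a holomorphic functional $H$ of $F$, write
\[
 d^\circ H=dH(F_t)-iy_t(\ell_0H)(F_t)\,dt .
\]
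Since $\ell_0$ is a derivation, $d^\circ$ obeys It\^o's formula. Put
\[
 G(z,w)=\log\frac{F(z)-F(w)}{z-w},\qquad
 \Gamma_M=\{z\in\D:|1-z|\leq M(1-|z|)\},
\]
with $G(0,0)=0$.

\begin{lemma}\label{lem:grunsky}
Along every framed solution, and for $z,w\in\Gamma_M$,
\[
 d^\circ G(z,w)=\cO\Big(\log\frac e{(1-|z|)(1-|w|)}\Big),
\]
with a constant depending only on $\kappa$ and $M$.
\end{lemma}

Appendix~\ref{app:grunsky} contains the proof. Only bounded values of $M$
occur below.

For $0<s\leq10^{-3}$ write $\Lambda=\log(1/s)$, and truncate the drift of
the marked point by
\[
 B^s(F)=\Ima\int_0^{1-\sqrt s}(1-x)^2Q_F(x)\,dx .
\]
With $p=G(\cdot,0)$ we have $(1-x)|p'(x)|\leq C$ and
\[
 Q_F(x)=6a_\kappa\,\partial_z\partial_wG(x,x)
          +2\,\frac{p'(x)-p'(0)}x+p'(x)^2 .
\]
Lemma~\ref{lem:grunsky} and Cauchy's formula therefore give
$d^\circ[(1-x)^2Q_F(x)]=\cO(\log\frac e{1-x})$. Also
\begin{equation}\label{eq:l0Q}
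 |\ell_0Q_F(x)|=|xQ_F'(x)+2Q_F(x)|\leq C(1-x)^{-3}.
\end{equation}
Integration in $x$ yields
\begin{equation}\label{eq:Bs}
 |B_F(0)-B^s(F)|\leq C\sqrt s,\qquad dB^s(F_t)=\cO(\Lambda).
\end{equation}

\subsection{The noise of the drift at one scale}

Define
\begin{align}
 \Theta_F(x,P)&=\frac{6a_\kappa F'(x)^2}{(P-F(x))^4}
   +\frac{2F'(x)^2}{F(x)P(P-F(x))^2}-\frac2{xP^3},\label{eq:Theta}\\
 \Xi_F(x,u)&=F'(u)^2\,\Theta_F(x,F(u)).\notag
\end{align}
Here $P$ denotes a complex number, and the singularity at $x=0$ is
removable. For complex $|\xi|\leq1/2$ set
\begin{equation}\label{eq:N}
 N_F^s(\xi)=s^2\int_0^{1-\sqrt s}(1-x)^2\,
             \Xi_F\big(x,(1-s)e^{is\xi}\big)\,dx .
\end{equation}
The next lemma says that a slip translates this profile, and that two
different profiles force the two drifts to receive different noises.

\begin{lemma}\label{lem:profile}
For $0<s\leq10^{-3}$ and $|\xi|\leq1/2$, we have $|N_F^s(\xi)|\leq C$. Along
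every framed solution,
\begin{equation}\label{eq:transport}
 dN^s_{F_t}(\xi)=\frac{y_t}s\,\partial_\xi N^s_{F_t}(\xi)\,dt+\cO(\Lambda).
\end{equation}
If $F^1,F^2$ are framed solutions with the same noise, and $q_t^2\,dt$ is
the quadratic variation of $B^s(F^1_t)-B^s(F^2_t)$, with $q_t\geq0$, then
\begin{equation}\label{eq:detect}
 |N^s_{F^1_t}(\xi)-N^s_{F^2_t}(\xi)|\leq C(q_t+s\Lambda).
\end{equation}
\end{lemma}

\begin{proof}
Put $u=(1-s)e^{is\xi}$. Then $s/3\leq1-|u|\leq|1-u|\leq2s$, and
$2s\leq(1-x)/6$ on the range of integration. For complex $x,v$,
\begin{equation}\label{eq:Xi}
 (1-|x|)^2(1-|v|)^2|\Xi_F(x,v)|\leq C
       \qquad\text{if }1-|v|\leq(1-|x|)/3 .
\end{equation}
Indeed, \eqref{eq:separation} bounds each of the three terms when
$0,x,v$ are hyperbolically separated. This covers $|x|\geq1/4$. Smaller $x$
are reduced to the circle $|x|=1/2$ by Cauchy's formula. The bound on
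$N^s_F$ follows.

In the separated case, each term of $s^2(1-x)^2\Xi_F(x,u)$ is bounded. It
is also a deterministic multiple of the exponential of an integer
combination of
\[
 G(u,u),\quad G(x,x),\quad G(u,x),\quad G(u,0),\quad G(x,0).
\]
Lemma~\ref{lem:grunsky}, with the same reduction for small $x$, gives
$d^\circ N^s_F(\xi)=\cO(\Lambda)$. Rotating $F$ in \eqref{eq:Theta} shows
that
\[
 \ell_0\Xi_F=(4+x\partial_x+u\partial_u)\Xi_F .
\]
By \eqref{eq:Xi} and Cauchy's estimate,
$s^2(1-x)^2|(4+x\partial_x)\Xi_F|\leq C/(1-x)$, whose integral is at most
$C\Lambda$. Since $iu\partial_u=s^{-1}\partial_\xi$, this proves
\eqref{eq:transport}.

By \eqref{eq:framed}, the martingale differential of $B^s(F_t)$ is
$\Ima\sum_nk_n(F_t)\,d\overline V_n$, where
\[
 k_n(F)=\int_0^{1-\sqrt s}(1-x)^2
    \Big(\tl_{-n}Q_F(x)+\overline{\tl_nQ_F(x)}\Big)dx .
\]
Put $\mathcal K_F(u)=\sum_nk_n(F)u^{n-2}$. The submean inequality gives
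\[
 q_t=\|\mathcal K_{F^1_t}-\mathcal K_{F^2_t}\|
    \geq cs^2|\mathcal K_{F^1_t}(u)-\mathcal K_{F^2_t}(u)| .
\]
It thus suffices to show that
\begin{equation}\label{eq:KN}
 |\mathcal K_F(u)-s^{-2}N_F^s(\xi)|\leq C\Lambda/s .
\end{equation}
The terms containing $\ell_0$ contribute at most $C\Lambda/|1-u|$, by
\eqref{eq:l0Q}. For the positive modes,
\[
 \ell_nQ_F=x^{n+1}Q_F'+2(n+1)x^nQ_F+2(2n+1)a_1x^{n-1}
                 +(a_\kappa d_n+2n)x^{n-2}.
\]
Hence $\sum_n|\ell_nQ_F(x)|\leq C(1-x)^{-4}$, and these modes contribute at
most $Cs^{-1/2}$.

For the negative modes, let $\mathsf v(w)=w^2/(P^2(P-w))$. The variation
$\dot F=\mathsf v\circ F$ changes $\operatorname{S}F$, $(F'/F)^2$ and $a_1$
at the respective rates
\[
 \frac{6F'^2}{(P-F)^4},\qquad \frac{2F'^2}{FP(P-F)^2},\qquad \frac1{P^3}.
\]
So \eqref{eq:contour} gives
$\ell_{-n}Q_F(x)=\frac1{2\pi i}\oint v^{1-n}\Xi_F(x,v)\,dv$. Sum the
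geometric series on a circle surrounding $u$, and move the contour
across $u$:
\[
 \sum_n\ell_{-n}Q_F(x)\,u^{n-2}=\Xi_F(x,u)
   +\frac1{2\pi i}\oint_{|v|=1-(1-x)/3}\frac{\Xi_F(x,v)}{v-u}\,dv .
\]
By \eqref{eq:Xi}, the last integral is at most $C(1-x)^{-5}$. Its
contribution to $\mathcal K_F(u)$ is at most $C/s$. This proves
\eqref{eq:KN}.
\end{proof}

\section{Spikes}\label{sec:spikes}

Fix $\alpha\in(0,1/8)$. Choose $\delta\in(0,1/10)$ so small that, with
$\eta=\delta/20$,
\begin{equation}\label{eq:delta}
 \eta<\alpha,\qquad 2(\alpha+\eta)(2+5\delta)<\tfrac12-2\delta .
\end{equation}
This choice is the source of the threshold $1/8$. From now on constants may
also depend on $\alpha$ and $\delta$.

\subsection{Regular spikes and their persistence}

Consider maps $F\in\cS$ that satisfy, for some $A\geq1$,
\begin{equation}\label{eq:window}
 A^{-1}s^{\alpha+\eta}\leq r_F(1-s)\leq As^{\alpha-\eta},\qquad 0<s\leq1 .
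\end{equation}
Any map with a spike of order $\alpha$ at $1$ is of this kind. The radial
limit $F(1)$ exists. If $P=F(v)$ with $1-(1-x)/3\leq v\leq1$, then
\eqref{eq:separation}, used as in \eqref{eq:Xi}, gives
\begin{equation}\label{eq:dominate}
 (1-x)^2\big(|\Theta_F(x,P)|+|\partial_P\Theta_F(x,P)|\big)
   \leq C\big(1+r_F(x)^{-3}\big)\leq C_A(1-x)^{-3/8}.
\end{equation}
We may therefore define
\[
 \psi(F)=\int_0^1(1-x)^2\,\Theta_F(x,F(1))\,dx .
\]
Call a spike at $1$ \emph{regular} if $\psi(F)\ne0$. A spike of $f$ at
$e^{i\theta}$ is regular if the spike of $e^{-i\theta}f(e^{i\theta}\cdot)$
at $1$ is regular. Let $\cS_A$ be the set of maps satisfying
\eqref{eq:window} and $|\psi(F)|\geq1/A$.

\begin{lemma}\label{lem:steep}
There is $\rho_A>0$ with the following property. If $F\in\cS_A$ and
$0<\rho\leq\rho_A$, then
\[
 |\partial_\xi N_F^s(0)|\geq\rho^{1/2-2\delta}
\]
on a subset of $I_\rho=[\rho^{2+5\delta},\rho^{2+4\delta}]$ carrying at
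least $1/24$ of its $ds/s$ measure.
\end{lemma}

\begin{proof}
Put $\psi_s(P)=\int_0^{1-\sqrt s}(1-x)^2\Theta_F(x,P)\,dx$. Evaluating $F$
and its derivatives at $1-s$, we have
\[
 \partial_\xi N_F^s(0)=i(1-s)(sF')^2
     \Big[2s\frac{F''}{F'}\,\psi_s(F)+sF'\,\psi_s'(F)\Big].
\]
By \eqref{eq:dominate}, $|\psi_s'|\leq C_A$ along $F([1-s,1])$, a curve of
length at most $C_As^{\alpha-\eta}$. The same bound gives
$|\psi_s(F(1))-\psi(F)|\leq C_As^{5/16}$. Thus $\psi_s(F(1-s))\to\psi(F)$
and the second term in the bracket tends to zero, uniformly on $\cS_A$.
For small $s$ it follows that
\[
 s|F''/F'|\geq\tfrac14\quad\Longrightarrow\quad
       |\partial_\xi N_F^s(0)|\geq c_As^{2(\alpha+\eta)} .
\]
By \eqref{eq:delta}, the last quantity exceeds $\rho^{1/2-2\delta}$ on
$I_\rho$ when $\rho$ is small. For such $\rho$, \eqref{eq:window} also gives
\[
 \int_{I_\rho}s\Big|\frac{F''}{F'}(1-s)\Big|\frac{ds}s
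 \geq\big[(1-\alpha)\delta-\eta(4+9\delta)\big]\log\frac1\rho-2\log A
 \geq\frac12\int_{I_\rho}\frac{ds}s .
\]
The integrand is at most $6$. It is therefore at least $1/4$ on a
proportion $1/24$ or more.
\end{proof}

\begin{lemma}\label{lem:persist}
Let $F$ be a framed solution with slip zero, and suppose that $F_0$ almost
surely has a regular spike of order $\alpha$ at $1$. Almost surely, there
are $\tau>0$ and $A<\infty$ such that $F_t\in\cS_A$ for $0\leq t\leq\tau$.
\end{lemma}

\begin{proof}
Since $\log F'(z)=G(z,z)$, Lemma~\ref{lem:grunsky} bounds the drift and
the quadratic variation rate of $\log|F_t'(1-2^{-j})|$ by $Cj$ for
$j\geq1$. For $T_0\leq\eta/(4C)$, the exponential martingale inequality
gives
\[
 \PP\Big(\sup_{t\leq T_0}\Big|\log\frac{r_{F_t}(1-2^{-j})}{r_{F_0}(1-2^{-j})}
       \Big|>\frac{\eta j}2\Big)\leq2e^{-\eta j/8}.
\]
Note that $1/2<\log2$. By Borel--Cantelli and distortion,
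\eqref{eq:window} holds for all $F_t$, $t\leq T_0$, with one finite random
constant. Dominated convergence shows that $F_t(1)=\int_0^1F_t'(x)\,dx$ is
continuous on $[0,T_0]$. By \eqref{eq:dominate}, so is $\psi(F_t)$, and it
is nonzero at $t=0$.
\end{proof}

\subsection{Existence of regular spikes}

\begin{lemma}\label{lem:generic}
If $f\in\cS$ has a spike of order $\alpha$, then $f^g$ has a regular spike
of order $\alpha$ for Haar-almost every $g$.
\end{lemma}

\begin{proof}
Rotations preserve the property, so we may assume that the spike is at $1$
and consider only $g$ fixing $1$. Use the coordinate $\tau=x/(1-x)$ on the
half-plane $\Rea\tau>-1/2$. Then $g$ is the map $\tau\mapsto w+b\tau$, where
$w$ lies in this half-plane and $b=1+2\Rea w$. It moves the positive axis by
a bounded hyperbolic distance. Hence $f^g$ has a spike of order $\alpha$ at
$1$, and $f\circ g$ has radial limit $P=f(1)$ there.

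Write $\varphi(\tau)=f(x)$. We have
\[
 (1-x)^2f'(x)^2\,dx=\varphi'(\tau)^2\,d\tau,\qquad
 \frac{(1-x)^2}x\,dx=\frac{d\tau}{\tau(1+\tau)^3}.
\]
Abbreviate $\varphi_\sigma=\varphi(w+\sigma)$ and
$R(w)=2\varphi'(w)/(P-\varphi_0)^3$, and put
\[
 J(w,\sigma)=\varphi'(w+\sigma)^2\Big[\frac{6a_\kappa}{(P-\varphi_\sigma)^4}
  +\frac2{(\varphi_\sigma-\varphi_0)(P-\varphi_0)(P-\varphi_\sigma)^2}\Big].
\]
The substitution $\sigma=b\tau$ and Frullani's integral give
\[
 \frac{\psi(f^g)}{b^3\varphi'(w)^2}
 =\int_0^\infty\Big[J(w,\sigma)-\frac{R(w)}{\sigma(1+\sigma/b)^3}\Big]d\sigma
 =\mathcal H(w)-R(w)\log(1+2\Rea w),
\]
where $\mathcal H$ is the same integral with $b$ replaced by $1$. Its
integrand is holomorphic in $w$. Locally uniformly in $w$, it is bounded
near $\sigma=0$ and is $O(\sigma^{-2+2\alpha+o(1)})$ at infinity. So
$\mathcal H$ is holomorphic. The function $R$ is holomorphic and has no
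zeros, whereas $\log(1+2\Rea w)$ is not holomorphic. The right side is
therefore a nonzero real-analytic function of $w$, and its zero set is
null.
\end{proof}

The pairs $(f,\zeta)$ for which $\zeta$ is a regular spike of order
$\alpha$ form a Borel set. Its projection to $\cS$ is universally
measurable, and the Jankov--von Neumann theorem gives a universally
measurable choice $\zeta(f)$ on that projection.

\begin{lemma}\label{lem:sle}
If $\kappa_0<\kappa\leq4$, there is $\alpha\in(0,1/8)$ such that $f_h$ has a
regular spike of order $\alpha$ for $\nu$-almost every $h$.
\end{lemma}

\begin{proof}
Consider a Riemann map onto either side of a chordal
$\mathrm{SLE}_\kappa$ in $\D$. By \cite[Theorem~1.1 and
Corollary~1.3]{GMS}, its spikes of order $\alpha\in(0,1)$ whose images are
not on $\partial\D$ almost surely form a set of Hausdorff dimension
\[
 1-\frac{(4+\kappa)^2(1-\alpha)^2}{8\kappa(2-\alpha)},
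\]
whenever this number is positive. At $\alpha=1/8$ it equals
$1-49(4+\kappa)^2/(960\kappa)>0$. Fix a slightly smaller $\alpha$ for which
it is still positive.

Given a nontrivial initial arc of a rooted SLE loop, the remainder is a
chordal SLE in the complement of that arc \cite[Theorem~4.1(ii)]{Zhan}.
The two sides of the loop are thus the images of the two sides of a chordal
SLE under a conformal map of $\D$. Such a map preserves the order of a
spike located inside $\D$. The unrooted loop measure is a reweighted
integral of the rooted measures \cite[Theorem~4.2]{Zhan}, and $\nu$ is its
shape law with a uniform rotational mark \cite[Section~5.2]{Cai}. Hence
$f_h$ has a spike of order $\alpha$ for $\nu$-almost every $h$.

Now $f_{h\circ g}=(f_h)^g$, and $h\mapsto h\circ g$ preserves the null sets
of $\nu$ for every automorphism $g$ \cite[Sections~3.4--3.5]{Cai}. By
Lemma~\ref{lem:generic} and Fubini, there is one $g$ for which
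$f_{h\circ g}$ almost surely has a regular spike. The same is then true
of $f_h$.
\end{proof}

\section{Occupation estimates for the slip}\label{sec:occupation}

Let $F^1,F^2$ be framed solutions on $[0,T]$, $T\leq1$, in the same
filtration and with the same noise $V$. Suppose that $F^1$ has slip zero and
$F^2$ has slip
\begin{equation}\label{eq:slip}
 y_t=B_{F^1_t}(0)-B_{F^2_t}(0)+\varepsilon\sin\beta_t .
\end{equation}
Here $0<\varepsilon\leq1$, and $\beta$ is a Brownian motion of the
filtration orthogonal to $V$. Such pairs are constructed in
Section~\ref{sec:rotation}. Write $\mm=dt\otimes\PP$ on $[0,T]\times\Omega$.
No constant in this section depends on $\varepsilon$.

\subsection{One scale}

A small slip forces the profiles \eqref{eq:N} of the two solutions to agree
most of the time. A slip that is not too small moves one profile across the
other, so that they rarely agree. The next lemma combines these facts.

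\begin{lemma}\label{lem:onescale}
Let $0<s\leq10^{-3}$ and $\sqrt s\leq\sigma\leq\rho\leq m^2\leq1$, with
$m>0$. Then
\[
 \mm\big\{\sigma\leq|y|\leq\rho,\ |\partial_\xi N^s_{F^1}(0)|\geq m\big\}
 \leq C\Lambda\Big[\Big(\frac\rho{m^2}\Big)^{1/3}+\frac{\sqrt s}\sigma\Big].
\]
\end{lemma}

\begin{proof}
We may assume that both terms in the bracket are below a small constant.
Write $N^i=N^s_{F^i_t}$ and $\lambda=(\rho m)^{1/3}$. Then
\[
 \frac\rho{\lambda^2}=\frac\lambda m=\Big(\frac\rho{m^2}\Big)^{1/3},
 \qquad \sigma\leq\lambda^2,\qquad s\Lambda\leq C\lambda .
\]

\emph{Step 1: the quadratic variation.} Set
$Y=B^s(F^1)-B^s(F^2)+\varepsilon\sin\beta$. This process is bounded. By
\eqref{eq:Bs},
\[
 |Y-y|\leq C\sqrt s\leq\sigma/2,\qquad dY=\cO(\Lambda),\qquad
 d\langle Y\rangle=(q^2+\varepsilon^2\cos^2\beta)\,dt .
\]
For a continuous integrable $g\geq0$, apply It\^o's formula to a function
$\Phi$ with $\Phi''=g$ and $|\Phi'|\leq\|g\|_{L^1}$. This gives
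\begin{equation}\label{eq:occupation}
 \E\int_0^Tg(Y)\,d\langle Y\rangle\leq C\Lambda\|g\|_{L^1(\R)} .
\end{equation}
Consequently
\begin{equation}\label{eq:stepone}
 \mm\{|y|\leq\rho,\ q>\lambda\}\leq C\Lambda\rho/\lambda^2 .
\end{equation}

\emph{Step 2: a smooth test of agreement.} On $\{q\leq\lambda\}$,
\eqref{eq:detect} gives $|N^1-N^2|\leq C_1\lambda$ throughout
$|\xi|\leq1/2$. Choose a smooth $\chi:\C\to[0,1]$ with $\chi(z)=1$ for
$|z|\leq1$ and $\chi(z)=0$ for $|z|\geq2$. For $0\leq\xi\leq1/8$ set
\[
 H(\xi)=\chi\Big(\frac{N^2(\xi)-N^1(0)}{C_1\lambda}\Big)
   \Big[1-\chi\Big(\frac{4\,\partial_\xi N^2(\xi)}m\Big)\Big],
 \qquad H_{\rm av}=8\int_0^{1/8}H(\xi)\,d\xi .
\]
Since $\lambda/m$ is small, Cauchy's estimate shows that
\begin{equation}\label{eq:lock}
 q\leq\lambda,\quad|\partial_\xi N^1(0)|\geq m
       \quad\Longrightarrow\quad H(0)=1 .
\end{equation}

On the other hand, at all times,
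\begin{equation}\label{eq:average}
 H_{\rm av}\leq C\Lambda\lambda/m .
\end{equation}
To see this, recall that $N^2-N^1(0)$ is bounded and holomorphic on
$|\xi|\leq1/2$. A Taylor polynomial $p$ of degree at most $C\Lambda$
approximates it and its derivative to within $s$ on $[0,1/8]$. Where
$H\ne0$, we then have $|p|\leq C\lambda$ and $|p'|\geq m/8$. Each of
$\Rea p$ and $\Ima p$ has at most $C\Lambda$ intervals of monotonicity.
Thus $\int_0^{1/8}\mathbf1_{\{|p|\leq C\lambda\}}|p'|\,d\xi\leq
C\Lambda\lambda$, which proves \eqref{eq:average}.

\emph{Step 3: averaging.} The variable $H(\xi)$ is a smooth function of
$N^1(0)$, $N^2(\xi)$ and $\partial_\xi N^2(\xi)$. Its first derivatives are
at most $C/\lambda$, and its second derivatives at most $C/\lambda^2$. By
Cauchy's formula, \eqref{eq:transport} also holds for
$\partial_\xi N^2(\xi)$. As $F^1$ has slip zero, It\^o's formula gives
\[
 dH(\xi)=\frac ys\,\partial_\xi H(\xi)\,dt+\cO(\Lambda/\lambda^2).
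\]
Put $U=\int_0^{1/8}(1-8\xi)H(\xi)\,d\xi\in[0,1]$. Integrate by parts in
$\xi$ and use $\lambda^2\geq\sigma$:
\[
 dU=\frac ys\big(H_{\rm av}-H(0)\big)\,dt+\cO(\Lambda/\sigma).
\]
The function $\omega(v)=v/(v^2+\sigma^2)$ satisfies
\[
 |\omega|\leq\sigma^{-1},\quad|\omega'|\leq\sigma^{-2},\quad
 \|\omega''\|_{L^1}\leq C\sigma^{-2},\quad
 \|(\omega')^2\|_{L^1}\leq C\sigma^{-3}.
\]
Integrate and take expectations in
\[
 d[U\omega(Y)]=\omega(Y)\,dU+U\omega'(Y)\,dY
   +\tfrac12U\omega''(Y)\,d\langle Y\rangle+\omega'(Y)\,d\langle U,Y\rangle .
\]
The boundary terms, the $\cO(\Lambda/\sigma)$ part of the first term, and
the second term each contribute at most $C\Lambda/\sigma^2$. So does the
third term, by \eqref{eq:occupation}. For the fourth, the Kunita--Watanabe
inequality and \eqref{eq:occupation} give
$C(\Lambda/\sigma)^{1/2}(\Lambda/\sigma^3)^{1/2}$, which is the same bound.
Hence
\[
 \Big|\int y\,\omega(Y)\big(H(0)-H_{\rm av}\big)\,d\mm\Big|
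            \leq\frac{C\Lambda s}{\sigma^2}.
\]
Replacing $y$ by $Y$ costs at most $C\sqrt s/\sigma$. Moreover,
$0\leq Y\omega(Y)\leq1$ everywhere, and $Y\omega(Y)\geq1/5$ on
$\{|y|\geq\sigma\}$. With \eqref{eq:average} we obtain
\[
 \mm\{|y|\geq\sigma,\ H(0)=1\}
     \leq C\Lambda\Big(\frac\lambda m+\frac{\sqrt s}\sigma\Big).
\]
Together with \eqref{eq:stepone} and \eqref{eq:lock}, this proves the lemma.
\end{proof}

\subsection{Summation over scales}

\begin{proposition}\label{prop:smallslip}
For every $A\geq1$ there is $\rho_A'>0$, independent of $\varepsilon$, such
that
\[
 \mm\{F^1\in\cS_A,\ |y|\leq\rho\}\leq C\rho^{\delta/2},
                 \qquad 0<\rho\leq\rho_A' .
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:onescale} with $\sigma=\rho^{1+\delta}$,
$m=\rho^{1/2-2\delta}$ and $s\in I_\rho$. Its right side is at most
$C\rho^\delta\log(1/\rho)$. Average over $I_\rho$ with respect to $ds/s$.
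Lemma~\ref{lem:steep} gives, for small $\rho$,
\[
 \mm\{F^1\in\cS_A,\ \rho^{1+\delta}\leq|y|\leq\rho\}\leq C\rho^{\delta/2}.
\]
Summing this at the levels $\rho^{(1+\delta)^k}$, $k\geq0$, proves the claim
on $\{y\ne0\}$.

It remains to show that $\mm\{y=0\}=0$, and only here is $\varepsilon>0$
used. Estimate \eqref{eq:occupation} holds for every $s\leq10^{-3}$, and
$|Y|\leq C\sqrt s$ on $\{y=0\}$. Therefore
\[
 \varepsilon^2\int_{\{y=0\}}\cos^2\beta\,d\mm\leq C\sqrt s\log(1/s)
                  \longrightarrow0\qquad(s\downarrow0).
\]
Since $\cos\beta\neq0$ almost everywhere, the set is null.
\end{proof}

\section{Conditional laws given the noise}\label{sec:conditional}

We produce the pair of Section~\ref{sec:occupation} by slowly rotating the
noise, and then let the speed of rotation tend to zero.

\subsection{Rotation of the noise}\label{sec:rotation}

Let $(f,W)$ solve \eqref{eq:coef}. Let $U_0$ be an $\cF_0$-measurable
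variable in a Polish space, of which $f_0$ is a function. Denote by
$\KK(U_0,W;\cdot)$ the conditional law of the path $f$ given $(U_0,W)$, and
by $\KK_t$ its marginal at time $t$. Set
\begin{equation}\label{eq:atoms}
 \mathsf a(t)=\PP\big(\KK_t(U_0,W;\{f_t\})>0\big).
\end{equation}
This is the expected total mass of the atoms of $\KK_t$.

\begin{proposition}\label{prop:atoms}
If $f_0$ almost surely has a regular spike of order $\alpha\in(0,1/8)$, then
\[
 \liminf_{t\downarrow0}\mathsf a(t)=0 .
\]
\end{proposition}

\begin{proof}
Work on an interval $[0,T]$ with $T\leq1$. Select a regular spike
$e^{i\theta_0}$ as a measurable function of $f_0$. The coefficients of
\eqref{eq:point} are bounded. For $|\theta-\theta'|=v\leq1$, they satisfy
\[
 v\,|B_f(\theta)-B_f(\theta')|
   +\sum_n\frac{|e^{in\theta}-e^{in\theta'}|^2}{d_n}\leq Cv^2\log\frac ev
\]
uniformly in $f$; for the first term, split the integral in \eqref{eq:QB} at
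$1-v$. With the process $f$ held fixed, Bihari's inequality shows that the
solutions of the mollified equations are Cauchy in $L^2$. Thus
\eqref{eq:point} has a solution $\theta$ started at $\theta_0$ and adapted to
$(f,W)$, as in \cite[Section~4]{Diffusion}. Let $F^1$ be the resulting
framed solution. Its slip is zero.

Take a Brownian motion $\beta$ independent of $(U_0,f,W)$, and define
$W^\varepsilon$ by
\[
 \phi_t=\varepsilon\int_0^t\sin\beta_v\,dv,\qquad
 Z_n^\varepsilon(t)=\int_0^te^{-in\phi_v}\,dZ_n(v).
\]
By L\'evy's theorem, $(U_0,W^\varepsilon)$ has the law of $(U_0,W)$. Given
$(U_0,W,\beta)$, sample $f^\varepsilon$ from $\KK(U_0,W^\varepsilon;\cdot)$,
independently of $f$. This is the Yamada--Watanabe coupling; see
\cite{Kurtz}. The restriction of $\KK(U_0,W;\cdot)$ to $[0,t]$ depends only
on $U_0$ and $W|_{[0,t]}$, since $W$ is an $(\cF_t)$-Brownian family. Hence
the conditional law of $(f,f^\varepsilon)|_{[0,t]}$ depends only on $U_0$
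and $(W,\beta)|_{[0,t]}$. It follows that $(W,\beta)$ is Brownian in the
filtration generated by $(U_0,f,f^\varepsilon,W,\beta)$. As
$(f^\varepsilon,W^\varepsilon)$ has the law of $(f,W)$, both pairs solve
\eqref{eq:coef} in this filtration.

Let $F^2$ be $f^\varepsilon$ framed along $\theta+\phi$. Because
\[
 e^{in(\theta_t+\phi_t)}\,dZ_n^\varepsilon=e^{in\theta_t}\,dZ_n ,
\]
it has the same noise as $F^1$. Its slip is
\[
 y_t=B_{f_t}(\theta_t)+\varepsilon\sin\beta_t
                 -B_{f^\varepsilon_t}(\theta_t+\phi_t),
\]
which is \eqref{eq:slip}.

Fix $A$ and $\rho\leq\rho_A'$. The functions $B_f$, $f\in\cS$, are uniformly
bounded and equicontinuous. So $\cS$ has a finite Borel partition $(E_k)$
such that $\|B_f-B_{\hat f}\|_\infty\leq\rho/2$ for $f,\hat f$ in the same
cell. For small $\varepsilon$, we have $|y_t|\leq\rho$ whenever $f_t$ and
$f^\varepsilon_t$ lie in the same cell. Proposition~\ref{prop:smallslip}
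gives
\begin{equation}\label{eq:cells}
 \sum_k\int_0^T\E\Big[\mathbf1_{\{F^1_t\in\cS_A,\ f_t\in E_k\}}\,
       \KK_t(U_0,W^\varepsilon;E_k)\Big]dt\leq C\rho^{\delta/2}.
\end{equation}

As $\varepsilon\downarrow0$, the pair $(U_0,W^\varepsilon)$ converges in
probability to $(U_0,W)$ and keeps the same law. For every bounded
measurable $g$, approximation by continuous functions in $L^1$ of this law
shows that $g(U_0,W^\varepsilon)\to g(U_0,W)$ in $L^1$. Thus
\eqref{eq:cells} also holds with $W$ in place of $W^\varepsilon$. Replace the
cell containing $f_t$ by $\{f_t\}$, and let $\rho\downarrow0$:
\[
 \int_0^T\E\big[\mathbf1_{\{F^1_t\in\cS_A\}}\,\KK_t(U_0,W;\{f_t\})\big]dt=0 .
\]
Since $A$ is arbitrary, $\mathsf a(t)\leq\PP(F^1_t\notin\bigcup_A\cS_A)$ for
almost every $t$. By Lemma~\ref{lem:persist}, the right side tends to zero
with $t$.
\end{proof}

\subsection{Final proof of Theorem~\ref{thm:main}}

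Take $U_0=X_0$ and $f_t=f_{X_t}$. By \ref{C3} and Lemma~\ref{lem:sle},
Proposition~\ref{prop:atoms} applies. We show that the function
\eqref{eq:atoms} is nonincreasing.

Fix $t,v>0$ and put $W^{(v)}=W_{v+\cdot}-W_v$. The flow equation holds at
$\cF_v$-measurable targets after time $v$ \cite[Lemmas~2.1 and~7.1]{Cai}.
Hence $(X_{v+\cdot},W^{(v)})$ is admissible. By \ref{C1}, it has law
$\mathbb Q_\nu$, it is a functional of $X_{v+\cdot}$, and it is therefore
conditionally independent of $\cF_v$ given $X_v$. So the conditional law of
$f_{v+t}$ given $\mathcal G=\cF_v\vee\sigma(W)$ is
$\KK_t(X_v,W^{(v)};\cdot)$. The probability that $f_{v+t}$ is an atom of this
law is $\mathsf a(t)$.

Enumerate the atoms of $\KK_{v+t}(X_0,W;\cdot)$ by variables $Y_j$ that are
measurable for $\sigma(X_0,W)\subset\mathcal G$. On $\{f_{v+t}=Y_j\}$ we
have $\PP(f_{v+t}=Y_j\mid\mathcal G)>0$ almost surely. This proves
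$\mathsf a(v+t)\leq\mathsf a(t)$. With Proposition~\ref{prop:atoms}, it
follows that $\mathsf a(t)=0$ for every $t>0$. Thus the conditional law of
$f_t$ has no atoms. Since $f_t$ is a function of $X_t$, neither has that of
$X_t$.

Assertion (i) is immediate. For (ii), let $X,X'$ be conditionally
independent copies given $(X_0,W)$. As in Section~\ref{sec:rotation}, $W$
remains Brownian in the joint filtration, so both copies are admissible.
Absence of atoms gives $\PP(X_t=X_t')=0$.

For (iii), the law of $(X_0,W)$ does not depend on $k$. Hence \ref{C2}
extends to
\[
 \E[g(X_0,W)\Phi(X^k_t)]\longrightarrow\E[g(X_0,W)\Phi(X_t)]
\]
for bounded measurable $g$ and bounded continuous $\Phi$. Let $\Phi_1,\Phi_2$
be bounded and continuous. Use this limit first with $g=\Phi_1(X^k_t)$ for
fixed $k$, and then with $g=\E[\Phi_2(X_t)\mid X_0,W]$. It shows that
$(X^k_t,X^l_t)$ converges in law to $(X_t,X'_t)$ as $l\to\infty$ and then
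$k\to\infty$. The iterated upper limit in (iii) is therefore at most
$\PP(d(X_t,X'_t)\leq\rho)$, which tends to zero with $\rho$ by (ii). The
same applies to any subsequence, so none is Cauchy in probability. \qed

\subsection{Proof of Theorem~\ref{thm:corner}}

By Lemma~\ref{lem:generic}, $f^g$ has a regular spike for almost every $g$.
A strong solution from such a map would have $\mathsf a(t)=1$ for all $t$,
contrary to Proposition~\ref{prop:atoms}.

By Carath\'eodory's kernel theorem, maps onto polygons with one interior
angle below $\pi/8$ are dense in $\cS$: approximate by a polygon and attach
a small thin triangle. Choosing $g$ near the identity and outside the
exceptional null set proves the density assertion. \qed

\appendix
\section{Proof of Lemma~\ref{lem:grunsky}}\label{app:grunsky}

In this appendix constants depend on $M$, and
$\Lambda=\log[e/((1-|z|)(1-|w|))]$. The Taylor coefficients of $G=G(z,w)$
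are polynomials in the $a_m$. Let the derivations act on $G$ through these
coefficients, and write $K^\pm=K^\pm_{G(z,w)}$. We prove that, uniformly in
$F\in\cS$ and $z,w\in\Gamma_M$,
\begin{align}
 \int_\D|K^\pm|\,dA+\|K^\pm\|^2&\leq C\Lambda,\label{eq:A1}\\
 \sum_nd_n^{-1}\big|(n-\tl_{-n})\tl_nG\big|&\leq C\Lambda.\label{eq:A2}
\end{align}
With \eqref{eq:koebe}, these bound $\widetilde LG$ and the quadratic
variation rate in \eqref{eq:framed} by $C\Lambda$. Every compact subset of
$\D$ lies in some $\Gamma_M$. Cauchy's estimates therefore allow
\eqref{eq:framed} to be summed over the Taylor coefficients of $G$, and the
lemma follows.

The left sides of \eqref{eq:A1}--\eqref{eq:A2} satisfy the submean
inequality in each of $z$ and $w$. Choose hyperbolic circles of bounded
radii about $z$ and $w$ so that the two circles and the origin are at
mutual distance at least one. After enlarging $M$, we may thus assume that
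$0,z,w$ are at mutual hyperbolic distance at least one. Put
\[
 c_z=\frac{F'(z)}{F(z)-F(w)},\qquad c_w=\frac{F'(w)}{F(w)-F(z)} .
\]
By \eqref{eq:separation} and the definition of $\Gamma_M$,
\begin{equation}\label{eq:cz}
 |(1-z)c_z|+|(1-w)c_w|\leq C .
\end{equation}

\emph{Positive modes.} Since $\ell_0G=zc_z+wc_w-1$,
\begin{equation}\label{eq:plus}
 \tl_nG=(z^{n+1}-z)c_z+(w^{n+1}-w)c_w+1 .
\end{equation}
Summation gives
\[
 K^+(u)=\frac1{1-u}-\sum_{x\in\{z,w\}}
        (1-x)c_x\,\frac{x(1+x-xu)}{(1-xu)(1-u)} .
\]
Now $|1-xu|\geq\max\{|u-\bar x|,1-|u|\}$, and
\begin{equation}\label{eq:logint}
 \int_\D\frac{dA(u)}{|u-x|\,|1-u|}\leq C\log\frac e{1-|x|},\qquad x\in\D .
\end{equation}
Hence $K=K^+$ satisfies
\begin{equation}\label{eq:two}
 \sup_{u\in\D}(1-|u|)^2|K(u)|\leq C,\qquad\int_\D|K|\,dA\leq C\Lambda .
\end{equation}
The product of these two bounds controls $\|K\|^2$.

\emph{Negative modes.} Taking a divided difference in \eqref{eq:contour}
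gives $\ell_{-n}G=\frac1{2\pi i}\oint u^{1-n}\Phi(u)\,du$, where the contour
surrounds $0,z,w$ and
\[
 \Phi(u)=F'(u)^2\Big[\frac1{(F(u)-F(z))(F(u)-F(w))}-\frac1{F(u)^2}\Big].
\]
So $\sum_n(\ell_{-n}G)u^{n-2}$ is $\Phi$ with its three principal parts
removed. Subtracting $\ell_0G/(1-u)$ yields
\[
 K^-(u)=\Phi(u)+\frac1{u^2}+\frac{2a_1}u+\frac1{1-u}
      -\sum_{x\in\{z,w\}}(1-x)c_x\,\frac{1+x-u}{(u-x)(1-u)} .
\]
Let $E$ be the complement of the hyperbolic disks of radius $1/3$ about
$0,z,w$. On $E$, all terms other than $\Phi$ satisfy \eqref{eq:two}, by
\eqref{eq:cz} and \eqref{eq:logint}. Also $(1-|u|)^2|\Phi|\leq C$ on $E$,
by \eqref{eq:separation}. By univalence,
\[
 \int_E|\Phi|\,dA=\int_{F(E)}
     \Big|\frac1{(p-F(z))(p-F(w))}-\frac1{p^2}\Big|\,dA(p).
\]
The set $F(E)$ omits a disk of radius $c\,r_F(x)$ about $F(x)$ for each
$x\in\{0,z,w\}$. Put $R=2\max\{1,|F(z)|,|F(w)|\}$. For $|p|\leq R$, bound the
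integrand by $\sum_x|p-F(x)|^{-2}$; by \eqref{eq:koebe}, this part
contributes at most $C\Lambda$. For $|p|>R$, the integrand is at most
$CR|p|^{-3}$, which contributes a constant. The maximum principle extends
the supremum bound for $K^-$ to the three removed disks, and their
contribution to the integral is then bounded. Thus $K^-$ satisfies
\eqref{eq:two}, and \eqref{eq:A1} is proved for every $M$.

\emph{The second-order term.} Equations \eqref{eq:cz} and \eqref{eq:plus}
give
\[
 \sum_n\frac n{d_n}|\tl_nG|\leq C\sum_{x\in\{z,w\}}\sum_n
        \frac{1+\min\{n,|1-x|^{-1}\}}{n^2}\leq C\Lambda .
\]
Since $c_z=\partial_zG+(z-w)^{-1}$, we have
$\tl_{-n}c_z=\partial_z\tl_{-n}G$. Applying $\tl_{-n}$ to \eqref{eq:plus}
therefore gives
\[
 \tl_{-n}\tl_nG=(z^{n+1}-z)\,\partial_z\tl_{-n}G
                  +(w^{n+1}-w)\,\partial_w\tl_{-n}G .
\]
Use Cauchy--Schwarz, and then Cauchy's estimate with \eqref{eq:A1} for a
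larger $M$:
\[
 \sum_n\frac{|1-z^n|\,|\partial_z\tl_{-n}G|}{d_n}
 \leq\Big(\sum_n\frac{|1-z^n|^2}{d_n}\Big)^{1/2}\|\partial_zK^-\|
 \leq C|1-z|\sqrt\Lambda\cdot\frac{\sqrt\Lambda}{1-|z|}\leq C\Lambda .
\]
The same holds for $w$. This proves \eqref{eq:A2}. \qed

\begin{thebibliography}{99}\small

\bibitem{AMT} H.~Airault, P.~Malliavin and A.~Thalmaier,
Brownian measures on Jordan--Virasoro curves associated to the
Weil--Petersson metric, \emph{J. Funct. Anal.} 259 (2010).

\bibitem{Response} C.~Cai, Closed response calculus for SLE weldings and
Weil--Petersson K\"ahler geometry, arXiv:2609.29195.

\bibitem{Diffusion} C.~Cai, The canonical SLE-reversible Weil--Petersson
response diffusion, arXiv:2610.00407.

\bibitem{Cai} C.~Cai, Weak uniqueness and autonomous approximation for the
SLE-reversible Weil--Petersson response diffusion, arXiv:2611.04417.

\bibitem{Fang} S.~Fang, Canonical Brownian motion on the diffeomorphism
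group of the circle, \emph{J. Funct. Anal.} 196 (2002).

\bibitem{GLMNS} A.~Gomez, J.~J.~Lee, C.~Mueller, E.~Neuman and M.~Salins,
On uniqueness and blowup properties for a class of second order SDEs,
\emph{Electron. J. Probab.} 22 (2017); arXiv:1702.07419.

\bibitem{GMS} E.~Gwynne, J.~Miller and X.~Sun, Almost sure multifractal
spectrum of Schramm--Loewner evolution, \emph{Duke Math. J.} 167 (2018);
arXiv:1412.8764.

\bibitem{HR} E.~Hess-Childs and K.~Rowan, Sharp pathwise nonuniqueness for
additive SDEs, arXiv:2604.23883.

\bibitem{Kurtz} T.~G.~Kurtz, Weak and strong solutions of general
stochastic models, \emph{Electron. Commun. Probab.} 19 (2014).

\bibitem{LR} Y.~Le Jan and O.~Raimond, Integration of Brownian vector
fields, \emph{Ann. Probab.} 30 (2002); arXiv:math/9909147.

\bibitem{LZ} D.~Luo and G.~Zhao, Strong solvability and its failure for
critical SDEs, arXiv:2610.41128.

\bibitem{Malliavin} P.~Malliavin, The canonic diffusion above the
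diffeomorphism group of the circle, \emph{C. R. Acad. Sci. Paris S\'er. I}
329 (1999).

\bibitem{Pommerenke} Ch.~Pommerenke, \emph{Boundary Behaviour of Conformal
Maps}, Springer, 1992.

\bibitem{Tsirelson} B.~Tsirelson, Triple points: from non-Brownian
filtrations to harmonic measures, \emph{Geom. Funct. Anal.} 7 (1997).

\bibitem{Zhan} D.~Zhan, SLE loop measures, \emph{Probab. Theory Related
Fields} 179 (2021); arXiv:1702.08026.

\end{thebibliography}
\end{document}
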